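\documentclass[11pt,english]{smfart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,lmodern}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Newton-Okounkov bodies of hyperbolic polynomials]{Newton-Okounkov bodies of hyperbolic polynomials and sharp inequalities for $m$-positive classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

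\begin{document}
\def\smfbyname{}

\begin{abstract}
We determine the optimal constant in the reverse Khovanskii-Teissier inequality for $m$-positive classes on compact K\"ahler manifolds. More generally, we show that the sharp correlation inequalities of Huh, Micha{\l}ek, Wang and Xiao hold for these classes and for all hyperbolic polynomials. The proof attaches a Newton-Okounkov body to a hyperbolic polynomial and compares its symmetrization with a box of the same volume.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$ and let $1\leq m\leq n$. A real $(1,1)$-form $\eta$ is \emph{$m$-positive} if $\eta^k\wedge\omega^{n-k}>0$ for $k=1,\ldots,m$. The classes of closed $m$-positive forms make up an open convex cone $\mathcal{K}_m\subseteq H^{1,1}(X,\R)$. For $m=n$ this is the K\"ahler cone, whereas for $m<n$ it may contain classes that are not even pseudo-effective (see Example \ref{ex:torus}). For a product of $m$ classes of type $(1,1)$ we write
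$$\langle\gamma_1\cdots\gamma_m\rangle=\int_X\gamma_1\wedge\cdots\wedge\gamma_m\wedge\omega^{n-m}.$$

Xiao \cite{Xia21} proved a Hodge index theorem for these products. Using it together with the theory of Lorentzian polynomials \cite{BH20}, Hu and Xiao \cite{HX24} obtained a \emph{reverse Khovanskii-Teissier inequality}
\begin{equation}\label{eq:rKT}
\langle\beta_1\cdots\beta_m\rangle\,\langle\alpha^m\rangle\;\leq\; c(m,k)\,\langle\beta_1\cdots\beta_k\,\alpha^{m-k}\rangle\,\langle\beta_{k+1}\cdots\beta_m\,\alpha^{k}\rangle
\end{equation}
for classes in $\mathcal{K}_m$. That method gives $c(m,k)=2^{k(m-k)}$. In the K\"ahler case $m=n$ the optimal constant is $\binom{n}{k}$, by the work of Xiao \cite{Xia15}, Popovici \cite{Pop16} and Lehmann and Xiao \cite{LX17}; see \cite{JL23} for an algebraic proof. To our knowledge, the optimal constant for $m<n$ and $2\leq k\leq m-2$ has not been determined.

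Recently, Huh, Micha{\l}ek, Wang and Xiao showed that the K\"ahler case belongs to a much larger family of sharp inequalities. Given a multi-index $B\in\NN^N$, an \emph{$r$-cover} of $B$ is a list of multi-indices $I_1,\ldots,I_s\leq B$ with $I_1+\cdots+I_s=rB$. We use divided powers $\alpha^{[k]}=\alpha^k/k!$ and $\beta^{[I]}=\prod_e\beta_e^{[I(e)]}$ (see \S\ref{ss:multi}).

\begin{thm}[\cite{HMWX}]\label{thm:HMWX}
Let $\alpha,\beta_1,\ldots,\beta_N$ be nef classes on $X$. If $|B|=n$ and $I_1,\ldots,I_s$ is an $r$-cover of $B$, then
$$\prod_{j=1}^s\binom{B}{I_j}\cdot\big(\beta^{[B]}\big)^r\big(\alpha^{[n]}\big)^{s-r}\leq\prod_{j=1}^s\big(\beta^{[I_j]}\alpha^{[n-|I_j|]}\big).$$
\end{thm}

They also showed that these inequalities can fail for Lorentzian polynomials, so that they do not follow formally from a Hodge index theorem. Their treatment of repeated classes relies on operations with volume polynomials of nef divisors on projective varieties.

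We extend the whole family to $m$-positive classes.

\begin{thma}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, let $1\leq m\leq n$ and let $\alpha,\beta_1,\ldots,\beta_N\in\overline{\mathcal{K}}_m$. If $|B|=m$ and $I_1,\ldots,I_s$ is an $r$-cover of $B$, then
$$\prod_{j=1}^s\binom{B}{I_j}\cdot\big\langle\beta^{[B]}\big\rangle^r\big\langle\alpha^{[m]}\big\rangle^{s-r}\leq\prod_{j=1}^s\big\langle\beta^{[I_j]}\alpha^{[m-|I_j|]}\big\rangle.$$
The constant is optimal for every $n$, $m$, $B$ and every cover. In particular, the optimal constant in \eqref{eq:rKT} is $c(m,k)=\binom{m}{k}$.
\end{thma}

The complex Hessian equation reduces Theorem A to an inequality between Hermitian forms which need not be semi-positive. We prove that inequality for every hyperbolic polynomial in the sense of G{\aa}rding (see Definition \ref{def:hyp}). Given vectors $b_1,\ldots,b_N$, we denote by $D^{[I]}=\prod_e D_{b_e}^{I(e)}/I(e)!$ the corresponding divided derivatives.

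\begin{thmb}
Let $P$ be a hyperbolic polynomial of degree $m\geq1$ with hyperbolicity cone $C$, and let $B\in\NN^N$ with $|B|=m$.
\begin{itemize}
\item[(1)] If $a,b_1,\ldots,b_N\in C$, then there is $p\in\R_{>0}^N$ such that
$$D^{[I]}P(a)\geq\binom{B}{I}\,p^{B-I}\,D^{[B]}P\qquad\text{for every }I\leq B,$$
with equality for $I=0$ and $I=B$.
\item[(2)] If $a,b_1,\ldots,b_N\in\overline{C}$ and $I_1,\ldots,I_s$ is an $r$-cover of $B$, then
$$\prod_{j=1}^s\binom{B}{I_j}\cdot\big(D^{[B]}P\big)^r\,P(a)^{s-r}\leq\prod_{j=1}^sD^{[I_j]}P(a).$$
\end{itemize}
\end{thmb}

In other words, $P(a+\sum_e t_eb_e)$ dominates coefficientwise the product $D^{[B]}P\cdot\prod_e(p_e+t_e)^{B(e)}$, which has the same constant term and the same coefficient of $t^B$.

Two cases of (2) were available. When $P$ is the determinant of Hermitian matrices, it is proved in \cite{HMWX} by way of Yau's theorem and projective geometry. When all entries of $B$ are at most $1$, it follows from the negative dependence properties of stable polynomials \cite{BBL09}. Neither argument gives the general case: there are hyperbolic polynomials no power of which has a definite determinantal representation \cite{Bra11}, and the log-submodularity behind the second argument fails for the sharp normalization (see Remark \ref{rem:submod}).

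Our proof is elementary. We imitate the construction of Newton-Okounkov bodies \cite{Ok96,LM09,KK12}, with directional derivatives in place of restrictions to the members of a flag and hyperbolicity cones in place of big cones. This gives a convex body whose volume computes $P(a)$. We then symmetrize it with respect to the repeated directions. The resulting set is no longer convex in general, but its coordinate projections are controlled by the derivatives of $P$, with exactly the required factorials. The idea of deducing reverse Khovanskii-Teissier inequalities from projections of Newton-Okounkov bodies is due, for nef divisors, to Jiang and Li \cite{JL23}.

\subsubsection*{{\bf Outline of the article}} In \S2 we fix notation and state the box theorem of Bollob\'as and Thomason. In \S3 we review hyperbolic polynomials and $m$-positive forms. The convex bodies are constructed in \S4. We symmetrize them and prove Theorems A and B in \S5.

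\section{Preliminaries}

All vector spaces are finite-dimensional and all manifolds are connected.

\subsection{Multi-indices}\label{ss:multi}
For $I,B\in\NN^N$ we write $I\leq B$ if $I(e)\leq B(e)$ for $e=1,\ldots,N$, and we put
$$|I|=\sum_eI(e),\qquad I!=\prod_eI(e)!,\qquad\binom{B}{I}=\frac{B!}{I!\,(B-I)!},\qquad p^I=\prod_ep_e^{I(e)}.$$
We set $\R^B=\R^{B(1)}\times\cdots\times\R^{B(N)}$. A point of this space is written $y=(y_1,\ldots,y_N)$, and its coordinates are $y_{e,k}$ with $1\leq k\leq B(e)$. The group $\mathfrak{S}_B=\prod_e\mathfrak{S}_{B(e)}$, of order $B!$, permutes the coordinates inside each block. If $y\in\R^B_{\geq0}$, we denote by
$$y_{e,(1)}\leq\cdots\leq y_{e,(B(e))}$$
the increasing rearrangement of $y_e$, and by $\|y_e\|$ its largest entry. By convention $\|y_e\|=0$ if $B(e)=0$.

\subsection{Coordinate projections}
For $S\subseteq\{1,\ldots,m\}$, let $\pr_S:\R^m\to\R^S$ be the coordinate projection. Volumes are taken with respect to the Lebesgue measure of the ambient coordinate space, and the point $\R^0$ has volume $1$. The following result requires no convexity.

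\begin{thm}[Box theorem, \cite{BT95}]\label{thm:box}
Let $K\subseteq\R^m$ be a non-empty compact set which is the closure of its interior. Then there are positive numbers $\ell_1,\ldots,\ell_m$ such that
$$\prod_{i=1}^m\ell_i=\vol(K)\qquad\text{and}\qquad\prod_{i\in S}\ell_i\leq\vol(\pr_SK)\quad\text{for every }S\subseteq\{1,\ldots,m\}.$$
\end{thm}

\section{Hyperbolic polynomials and $m$-positivity}

In this section we collect the known results that we shall use.

\subsection{Hyperbolic polynomials}

\begin{defn}\label{def:hyp}
A homogeneous polynomial $P$ of degree $m\geq1$ on a real vector space $V$ is \emph{hyperbolic} with respect to $u\in V$ if $P(u)>0$ and, for every $v\in V$, the polynomial $t\mapsto P(v-tu)$ has only real roots. Its \emph{hyperbolicity cone} $C(P)$ is the connected component of $\{P\neq0\}$ that contains $u$. We denote the closure of this cone by $\overline{C}(P)$.
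\end{defn}

The basic properties of these cones are due to G{\aa}rding \cite{Gar59}; see also \cite{Ren06}.

\begin{thm}\label{thm:garding}
Let $P$ be hyperbolic of degree $m\geq 1$ and let $b\in C(P)$.
\begin{enumerate}
\item The set $C(P)$ is an open convex cone, and $P$ is hyperbolic with respect to $b$. If $\tau_b(v)$ is the smallest root of $t\mapsto P(v-tb)$, then
$$C(P)=\{\tau_b>0\}\qquad\text{and}\qquad\overline{C}(P)=\{\tau_b\geq0\}.$$
\item The derivative $D_bP$ is positive on $C(P)$. If $m\geq2$, it is hyperbolic with respect to $b$, and $C(P)\subseteq C(D_bP)$.
\end{enumerate}
\end{thm}

\begin{notation}\label{not:cones}
Let $b_1,\ldots,b_N\in C(P)$. For $I\in\NN^N$ we put
$$P_I=D_{b_1}^{I(1)}\cdots D_{b_N}^{I(N)}P=I!\,D^{[I]}P.$$
By Theorem \ref{thm:garding}, $P_I$ is a positive constant if $|I|=m$. If $|I|<m$, it is hyperbolic with respect to every point of $C(P)$, and we denote the corresponding cone by $C_I$. The same theorem gives
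\begin{equation}\label{eq:nested}
C(P)\subseteq C_I\subseteq C_J\qquad\text{whenever } I\leq J\text{ and }|J|<m.
\end{equation}
In particular, each $\overline{C}_I$ is stable under adding non-negative linear combinations of $b_1,\ldots,b_N$.
\end{notation}

\subsection{The complex Hessian equation}\label{ss:hessian}
Let $(X,\omega)$ be as in the introduction and let $x\in X$. On the space of real $(1,1)$-forms at $x$, consider the polynomial
\begin{equation}\label{eq:Px}
P^x(\eta)=\frac{\eta^{[m]}\wedge\omega^{n-m}}{\omega^n}.
\end{equation}
Up to a positive factor it is $D_\omega^{n-m}\det_\omega$, that is, the $m$-th elementary symmetric function of the eigenvalues of $\eta$ relative to $\omega$. It is therefore hyperbolic with respect to $\omega$, and its hyperbolicity cone is the cone of $m$-positive forms at $x$ (see \cite{Gar59,CNS85}). For forms $\eta,\theta_1,\ldots,\theta_N$ at $x$, with derivatives taken along the $\theta_e$, we have
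\begin{equation}\label{eq:derivatives}
D^{[I]}P^x(\eta)=\frac{\theta^{[I]}\wedge\eta^{[m-|I|]}\wedge\omega^{n-m}}{\omega^n}\qquad(|I|\leq m).
\end{equation}

The next result is due to Yau \cite{Yau78} for $m=n$. For $\eta_0=\omega$ it is due to Dinew and Ko{\l}odziej \cite{DK17}, using an estimate of Hou, Ma and Wu \cite{HMW10}. The general case is proved by Sz\'ekelyhidi in \cite{Sze18}.

\begin{thm}\label{thm:hessian}
Let $\eta_0$ be a smooth $m$-positive form on $X$ and let $\mu$ be a smooth positive volume form. Then there are a smooth real function $\varphi$ and a constant $c>0$ such that $\eta=\eta_0+i\partial\overline{\partial}\varphi$ is $m$-positive and $\eta^{[m]}\wedge\omega^{n-m}=c\,\mu$.
\end{thm}

\begin{exmp}\label{ex:torus}
On a flat complex torus of dimension $3$, a constant form with eigenvalues $(1,1,-\frac13)$ is $2$-positive, since its first two elementary symmetric functions are $\frac53$ and $\frac13$. Its class is not pseudo-effective: averaging a positive current over translations would produce a semi-positive constant representative.
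\end{exmp}

\section{Newton-Okounkov bodies of hyperbolic polynomials}

Let $P$ be a hyperbolic polynomial of degree $m\geq1$ on $V$. A \emph{flag} for $P$ is a sequence $v_\bullet=(v_1,\ldots,v_m)$ of vectors of $C(P)$. These vectors are allowed to be linearly dependent, or equal. We put
$$P^{(0)}=P,\qquad P^{(i)}=D_{v_1}\cdots D_{v_i}P\quad(1\leq i\leq m).$$
Thus $P^{(m)}$ is a positive constant, and $C(P^{(0)})\subseteq\cdots\subseteq C(P^{(m-1)})$.

\begin{defn}\label{def:body}
The \emph{Newton-Okounkov body} of $a\in\overline{C}(P)$ with respect to $v_\bullet$ is
$$\Delta_{v_\bullet}(P;a)=\Big\{x\in\R^m_{\geq0}\;\Big|\;a-\sum_{h=1}^ix_hv_h\in\overline{C}(P^{(i-1)})\text{ for }i=1,\ldots,m\Big\}.$$
\end{defn}

The following statement is the analogue of the volume formula \cite[Theo. A]{LM09}.

\begin{propo}\label{prop:volume}
The set $\Delta_{v_\bullet}(P;a)$ is compact and convex, and
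$$P(a)=P^{(m)}\cdot\vol\big(\Delta_{v_\bullet}(P;a)\big).$$
\end{propo}

\begin{proof}
The set is an intersection of inverse images of closed convex cones under affine maps, so it is closed and convex. The linear form $L=P^{(m-1)}$ is positive on each $v_h$, and the condition for $i=m$ reads $\sum_hx_hL(v_h)\leq L(a)$. Hence the set is bounded.

We prove the formula by induction on $m$. Let $\tau\geq0$ be the smallest root of $t\mapsto P(a-tv_1)$. By Theorem \ref{thm:garding}, the conditions on $x_1$ alone say that $0\leq x_1\leq\tau$. Since $P(a-\tau v_1)=0$, we have
\begin{equation}\label{eq:integral}
P(a)=\int_0^\tau P^{(1)}(a-tv_1)\,dt.
\end{equation}
For $m=1$ this is the assertion. Suppose that $m\geq2$ and let $t\in[0,\tau]$. Then $a-tv_1\in\overline{C}(P)\subseteq\overline{C}(P^{(1)})$, and $(v_2,\ldots,v_m)$ is a flag for $P^{(1)}$. By definition, the slice of $\Delta_{v_\bullet}(P;a)$ at $x_1=t$ is
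$$\Delta_{(v_2,\ldots,v_m)}\big(P^{(1)};a-tv_1\big).$$
By induction its volume is $P^{(1)}(a-tv_1)/P^{(m)}$. We conclude by \eqref{eq:integral} and Fubini's theorem.
\end{proof}

\begin{remark}
The conditions of Definition \ref{def:body} are jointly convex in $(a,x)$. The bodies $\Delta_{v_\bullet}(P;a)$ are therefore the fibers of a closed convex cone in $V\times\R^m$, just as for the global Newton-Okounkov body of \cite[Theo. B]{LM09}.
\end{remark}

\section{Correlation inequalities}

Throughout this section, $P$ is hyperbolic of degree $m\geq1$ and $B\in\NN^N$ satisfies $|B|=m$. Unless otherwise stated, $a,b_1,\ldots,b_N$ lie in the open cone $C(P)$. We follow Notation \ref{not:cones}.

\subsection{A single direction}
The following example explains why a symmetrization is needed.

\begin{exmp}
Take the flag $(b,\ldots,b)$ with $P(b)=1$, and write $P(a-tb)=\prod_{i=1}^m(\lambda_i-t)$ with $0<\lambda_1\leq\cdots\leq\lambda_m$. Let $\tau_k$ be the smallest root of the $k$-th derivative of this polynomial. Then
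$$\Delta_{(b,\ldots,b)}(P;a)=\{x\in\R^m_{\geq0}\mid x_1+\cdots+x_k\leq\tau_{k-1}\text{ for }k=1,\ldots,m\}.$$
This is a Pitman-Stanley polytope \cite{PS02}, and Proposition \ref{prop:volume} becomes the classical iterated integral formula for Gon\v{c}arov polynomials (see \cite{KY03}). As in these references, it is natural to regard the partial sums $x_1+\cdots+x_k$ as the order statistics of a point $y$. This leads to the set
$$\Sigma=\{y\in\R^m_{\geq0}\mid y_{(k)}\leq\tau_{k-1}\text{ for }k=1,\ldots,m\},$$
whose volume is $\lambda_1\cdots\lambda_m$.

For $m=2$ we have $\tau_0=\lambda_1$ and $\tau_1=(\lambda_1+\lambda_2)/2$, and $\Sigma$ is the square $[0,\tau_1]^2$ with the corner $(\tau_0,\tau_1]^2$ removed. Bounding its area by the product of its two projections gives the sharp inequality $\lambda_1\lambda_2\leq\big(\frac{\lambda_1+\lambda_2}{2}\big)^2$. When $\lambda_1=\lambda_2$, the Newton-Okounkov body itself is a triangle, and the same bound applied to it loses a factor $2$.
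\end{exmp}

\subsection{Symmetrization}
For $1\leq e\leq N$ and $1\leq k\leq B(e)$, consider the multi-index
$$B^{e,k}=\big(B(1),\ldots,B(e-1),\,k-1,\,0,\ldots,0\big),$$
which satisfies $|B^{e,k}|<m$. For $y\in\R^B_{\geq0}$ we put
$$a_{e,k}(y)=a-\sum_{f<e}\|y_f\|\,b_f-y_{e,(k)}\,b_e.$$

\begin{defn}
The \emph{symmetrized body} of $a$ is
$$\Sigma_B(P;a)=\big\{y\in\R^B_{\geq0}\;\big|\;a_{e,k}(y)\in\overline{C}_{B^{e,k}}\text{ for all }e\text{ and all }1\leq k\leq B(e)\big\}.$$
\end{defn}

\begin{lemma}\label{lem:symvol}
The set $\Sigma_B(P;a)$ is compact, it is the closure of its interior, and
$$\vol\big(\Sigma_B(P;a)\big)=\frac{B!\,P(a)}{P_B}.$$
\end{lemma}

\begin{proof}
Let $v_\bullet$ be the flag consisting of $B(1)$ copies of $b_1$, followed by $B(2)$ copies of $b_2$, and so on. Identify $\R^m$ with $\R^B$ accordingly, and define a linear map $T$ of determinant $1$ by
$$(Tx)_{e,k}=x_{e,1}+\cdots+x_{e,k}.$$
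It maps $\R^B_{\geq0}$ bijectively onto the chamber
$$W=\{y\in\R^B\mid 0\leq y_{e,1}\leq\cdots\leq y_{e,B(e)}\text{ for all }e\}.$$
Let $x\in\R^B_{\geq0}$, and let $i$ be the position of the index $(e,k)$ in the flag. Then
$$a-\sum_{h\leq i}x_hv_h=a_{e,k}(Tx)\qquad\text{and}\qquad P^{(i-1)}=P_{B^{e,k}}.$$
Therefore $\Sigma_B(P;a)\cap W=T(\Delta_{v_\bullet}(P;a))$. By Proposition \ref{prop:volume}, this is a compact convex set of volume $P(a)/P_B>0$, so it is the closure of its interior.

The set $\Sigma_B(P;a)$ is invariant under $\mathfrak{S}_B$. It is thus the union of the $B!$ images of this convex set, and these images overlap only along hyperplanes.
\end{proof}

Let $I\leq B$ with $I\neq B$. Then $P_I$ is hyperbolic of degree $|B-I|$, and its cone contains $a,b_1,\ldots,b_N$. The body $\Sigma_{B-I}(P_I;a)\subseteq\R^{B-I}$ is therefore defined. We say that a set $S$ of coordinates of $\R^B$ has \emph{type} $B-I$ if it contains exactly $B(e)-I(e)$ coordinates of the $e$-th block for each $e$. In that case we identify $\R^S$ with $\R^{B-I}$ block by block.

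The next lemma is the main step.

\begin{lemma}\label{lem:projection}
If $I\neq B$ and $S$ has type $B-I$, then
$$\pr_S\big(\Sigma_B(P;a)\big)\subseteq\Sigma_{B-I}(P_I;a).$$
\end{lemma}

\begin{proof}
Let $y\in\Sigma_B(P;a)$ and $z=\pr_S(y)$. Fix $e$ and $k$ with $1\leq k\leq B(e)-I(e)$. We have to show that $a_{e,k}(z)\in\overline{C}_J$, where
$$J=I+(B-I)^{e,k}=\big(B(1),\ldots,B(e-1),\;k+I(e)-1,\;I(e+1),\ldots,I(N)\big).$$
Note that $|J|<m$.

Put $k'=k+I(e)\leq B(e)$. The vector $z_e$ is obtained from $y_e$ by deleting $I(e)$ entries. At least $k$ of the $k'$ smallest entries of $y_e$ therefore remain, and $z_{e,(k)}\leq y_{e,(k')}$. We also have $\|z_f\|\leq\|y_f\|$ for every $f$. It follows that
$$a_{e,k}(z)=a_{e,k'}(y)+\sum_{f<e}\big(\|y_f\|-\|z_f\|\big)b_f+\big(y_{e,(k')}-z_{e,(k)}\big)b_e$$
is the sum of a vector of $\overline{C}_{B^{e,k'}}$ and a non-negative combination of the $b_f$. Hence it lies in $\overline{C}_{B^{e,k'}}$. Finally $B^{e,k'}\leq J$, so this cone is contained in $\overline{C}_J$ by \eqref{eq:nested}.
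\end{proof}

\begin{cor}\label{cor:projection}
For every $I\leq B$ and every $S$ of type $B-I$ we have
$$\vol\big(\pr_S\Sigma_B(P;a)\big)\leq\frac{D^{[I]}P(a)}{\binom{B}{I}\,D^{[B]}P},$$
with equality for $I=0$ and $I=B$.
\end{cor}

\begin{proof}
The right-hand side equals $(B-I)!\,P_I(a)/P_B$. For $I=B$ both sides are $1$. For $I\neq B$ this number is the volume of $\Sigma_{B-I}(P_I;a)$, by Lemma \ref{lem:symvol} applied to $P_I$. This gives equality for $I=0$, and the inequality follows from Lemma \ref{lem:projection}.
\end{proof}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem B]
(1) Apply Theorem \ref{thm:box} to $\Sigma_B(P;a)$, which is allowed by Lemma \ref{lem:symvol}. We obtain positive numbers $\ell_{e,k}$. Let $p_e$ be the geometric mean of $\ell_{e,1},\ldots,\ell_{e,B(e)}$, with $p_e=1$ if $B(e)=0$.

Fix $I\leq B$. For every $S$ of type $B-I$, Corollary \ref{cor:projection} gives
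\begin{equation}\label{eq:sides}
\prod_{(e,k)\in S}\ell_{e,k}\leq\frac{D^{[I]}P(a)}{\binom{B}{I}\,D^{[B]}P},
\end{equation}
with equality for $I=0$ and $I=B$. The coordinate $(e,k)$ belongs to a proportion $(B(e)-I(e))/B(e)$ of these sets $S$. The geometric mean of the left-hand sides of \eqref{eq:sides} is therefore $p^{B-I}$, which proves (1).

(2) Both sides are polynomial in $a,b_1,\ldots,b_N$, so we may assume that these vectors lie in $C$. Since $\sum_j(B-I_j)=(s-r)B$, part (1) yields
$$\prod_{j=1}^s\frac{D^{[I_j]}P(a)}{\binom{B}{I_j}}\geq\big(D^{[B]}P\big)^s\big(p^B\big)^{s-r}=\big(D^{[B]}P\big)^r\,P(a)^{s-r}.$$
\end{proof}

We now pass from forms to classes. The method consists in prescribing the volume form and integrating a pointwise inequality. For $m=n$ it is the one used in \cite{Pop16,LX17,HMWX}.

\begin{proof}[Proof of Theorem A]
Write $\kappa=\prod_j\binom{B}{I_j}$. By continuity we may assume that all the classes lie in $\mathcal{K}_m$.

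\medskip
\noindent{\it Step 1. Choice of representatives.} Choose $m$-positive forms $\theta_e\in\beta_e$. By \eqref{eq:derivatives} and Theorem \ref{thm:garding},
$$\mu=\theta^{[B]}\wedge\omega^{n-m}$$
is a smooth positive volume form. Its total mass is $\langle\beta^{[B]}\rangle$. Theorem \ref{thm:hessian} provides an $m$-positive form $\eta\in\alpha$ such that $\eta^{[m]}\wedge\omega^{n-m}=c\,\mu$. Integrating over $X$, we find
$$c=\langle\alpha^{[m]}\rangle/\langle\beta^{[B]}\rangle.$$

\medskip
\noindent{\it Step 2. The pointwise inequality.} Define smooth functions $F_1,\ldots,F_s$ on $X$ by
$$\theta^{[I_j]}\wedge\eta^{[m-|I_j|]}\wedge\omega^{n-m}=F_j\,\mu.$$
They are positive, again by Theorem \ref{thm:garding}. At each $x\in X$ we apply Theorem B (2) to the polynomial $P^x$ of \eqref{eq:Px}, with $a=\eta(x)$ and $b_e=\theta_e(x)$. After dividing by $(\mu/\omega^n)^s$ we obtain
$$F_1\cdots F_s\geq\kappa\,c^{s-r}\qquad\text{on }X.$$

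\medskip
\noindent{\it Step 3. Integration.} Let $\nu$ be the probability measure $\mu/\langle\beta^{[B]}\rangle$. H\"older's inequality gives
$$\prod_{j=1}^s\frac{\langle\beta^{[I_j]}\alpha^{[m-|I_j|]}\rangle}{\langle\beta^{[B]}\rangle}=\prod_{j=1}^s\int_XF_j\,d\nu\geq\Big(\int_X(F_1\cdots F_s)^{1/s}\,d\nu\Big)^s\geq\kappa\,c^{s-r}.$$
Substituting the value of $c$, we get the desired inequality.

\medskip
\noindent{\it Step 4. Optimality.} Let $X=\PP^{B(1)}\times\cdots\times\PP^{B(N)}\times\PP^{n-m}$, and let $\omega$ be a K\"ahler form in the sum of the hyperplane classes. Let $\beta_e$ be the hyperplane class of the $e$-th factor and let $\alpha=\beta_1+\cdots+\beta_N$. These classes are nef, so they belong to $\overline{\mathcal{K}}_m$. For every $I\leq B$ we have
$$\big\langle\beta^{[I]}\alpha^{[m-|I|]}\big\rangle=\frac{1}{I!\,(B-I)!}=\frac{1}{B!}\binom{B}{I}.$$
Both sides of the inequality are thus equal to $\kappa/(B!)^s>0$.

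Finally, take $N=m$ and $B=(1,\ldots,1)$, with the $1$-cover given by the first $k$ and the last $m-k$ indices. Then $\kappa=1$, and clearing the factorials gives \eqref{eq:rKT} with $c(m,k)=\binom{m}{k}$. The example above shows that this constant cannot be lowered.
\end{proof}

Since derivatives of hyperbolic polynomials are hyperbolic, Theorem B allows auxiliary vectors. Recall also that a polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane.

\begin{cor}
Let $B\in\NN^N$ with $|B|=m\geq1$, and let $I_1,\ldots,I_s$ be an $r$-cover of $B$.
\begin{enumerate}
\item If $Q$ is hyperbolic of degree $m+k$ and the vectors $a,b_1,\ldots,b_N,c_1,\ldots,c_k$ lie in $\overline{C}(Q)$, then the inequality of Theorem B (2) holds for $P=D_{c_1}\cdots D_{c_k}Q$.
\item If $f\in\R[x_1,\ldots,x_N]$ is stable and homogeneous of degree $m$, with non-negative coefficients, then
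$$\prod_{j=1}^s\binom{B}{I_j}\cdot\big(\partial^{[B]}f\big)^r f(x)^{s-r}\leq\prod_{j=1}^s\partial^{[I_j]}f(x)\qquad\text{for all }x\in\R^N_{\geq0}.$$
\end{enumerate}
\end{cor}

\begin{proof}
For (1), we may assume by continuity that the $c_i$ lie in $C(Q)$. Then $P$ is hyperbolic and $C(Q)\subseteq C(P)$, by Theorem \ref{thm:garding}.

For (2), let $u=(1,\ldots,1)$ and $v\in\R^N$. By stability, the real polynomial $t\mapsto f(v+tu)$ has no root in the open upper half-plane, so all its roots are real. Hence $f$ is hyperbolic with respect to $u$. It is positive on $\R^N_{>0}$, so its cone contains this orthant. We apply Theorem B with $a=x$ and with the standard basis vectors as $b_1,\ldots,b_N$.
\end{proof}

\begin{remark}\label{rem:submod}
Put $\rho(I)=D^{[I]}P(a)/\binom{B}{I}$. When all entries of $B$ are at most $1$, negative dependence \cite{BBL09} shows that $\log\rho$ is submodular, and the inequalities for covers follow formally. The corresponding property fails when directions are repeated. For instance, take $P(v)=v^3$ on $\R$, with $a=b_1=b_2=1$ and $B=(2,1)$. Then
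$$\rho(1,0)^2=\tfrac94<3=\rho(0,0)\,\rho(2,0).$$
Treating repeated directions as distinct does give valid inequalities, but their left-hand side is that of Theorem B (2) multiplied by $\prod_j(B-I_j)!/(B!)^{s-r}$. Already for $N=1$, $B=2$ and $I_1=I_2=1$ this loses a factor $2$.
\end{remark}

\end{document}
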